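\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title[Blocks and progressions in sumsets]
  {Optimal blocks and progressions \\ in sums of many integer sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_1,\dots,A_k\seq[0,l]$ be integer sets with at least $n\ge3$ elements
each, where $k\ge 2(l-1)/(n-2)-1$. We prove that $A_1+\dots+A_k$ contains a
block of consecutive integers of length $k(n-1)$ if and only if it meets all
residue classes modulo $\gcd(A_i-A_i)$ for every $i$. The length is best
possible, and for even $n$ so is the bound on $k$.

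In the same range, and with no arithmetic assumption on the sets, we find the
exact length of the longest arithmetic progression that the sumset must
contain. This removes the modular restriction from a theorem of Lev, solving a
problem he posed, and gives a sharp form of a result of Szemer\'edi and Vu.
\end{abstract}

\maketitle

\section{Background and summary of results}

All sets and intervals below consist of integers. The \emph{length} of an
arithmetic progression is one less than the number of its terms, and a
\emph{block} is a progression with difference $1$. For a finite set $A$ with
$|A|\ge2$ we put $d(A):=\gcd(A-A)$, and we write $q\ast A:=\{qx\colon x\in A\}$.

S\'ark\"ozy \cite{s} showed that a sum of $O(l/n)$ copies of an $n$-element
subset of $[1,l]$ contains a progression with $l$ terms. Lev \cite{la} found
the sharp form of this statement, and his conjecture on the length of the
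longest block in such a sum was later proved by Huicochea \cite{h}. These
results concern equal summands. For summands that may differ, the basic result
is the following.

\begin{theorem}[Szemer\'edi--Vu {\cite[case of Corollary 5.2]{sv}}]\label{t:sv}
There are absolute constants $C,c>0$ such that if $A_1,\dots,A_k\seq[0,l]$ have
at least $n\ge2$ elements each and $k>Cl/n$, then $A_1+\dots+A_k$ contains an
arithmetic progression of length at least $ckn$.
\end{theorem}

Lev obtained explicit bounds at the cost of an arithmetic hypothesis.

\begin{theorem}[Lev {\cite[Theorem 4 and Corollary 1]{lc}}]\label{t:lev}
Let $A_1,\dots,A_k\seq[0,l]$ satisfy $|A_i|\ge n\ge3$ and $d(A_i)=1$ for all
$i$, and put $\kappa:=\lceil(l-1)/(n-2)\rceil-1$. Then $A_1+\dots+A_k$ contains
a block of length $(k+1)(n-1)-l$ if $k=2\kappa+1$, and a block of length
$k(n-1)$ if $k\ge2\kappa+2$.
\end{theorem}

This is the form in which the result has since been applied, for instance by
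Conlon, Fox, and Pham \cite{cfp}, and we know of no stronger version. Lev
raised two questions about it \cite[Section 3]{lc}. The principal one is
whether the hypothesis $d(A_i)=1$ can be removed; the other is whether the
block can be lengthened when $k=2\kappa+1$. We answer both.

Call the system $A_1,\dots,A_k$ \emph{complete} if, for every $i$, its sumset
meets all residue classes modulo $d(A_i)$. The systems in Theorem~\ref{t:lev}
are trivially complete.

\begin{theorem}\label{t:main}
Let $k,l\ge1$ and $n\ge3$ be integers with
\begin{equation}\label{e:thr}
  k\ge 2\,\frac{l-1}{n-2}-1,
\end{equation}
and let $A_1,\dots,A_k\seq[0,l]$ have at least $n$ elements each. Then
$A_1+\dots+A_k$ contains a block of length $k(n-1)$ if and only if the system
$A_1,\dots,A_k$ is complete.
\end{theorem}

Condition \eqref{e:thr} holds for $k=2\kappa+1$, where the block is longer by
$l-n+1$ than that of Theorem~\ref{t:lev}. It also holds for $k=2\kappa$ if the
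fractional part of $(l-1)/(n-2)$ lies in $(0,1/2]$. The sets $A_i=[0,n-1]$ show
that the length is optimal. For even $n$, condition \eqref{e:thr} is optimal
for every $l\ge n-1$. Indeed, take, as in \cite{lc}, all summands equal to
$\{0,P\}+[0,n/2-1]$, where $P=l-n/2+1$. Their sum is
\begin{equation}\label{e:ex}
  P\ast[0,k]+[0,k(n-2)/2],
\end{equation}
and if \eqref{e:thr} fails, then its longest block has length $k(n-2)/2<l$.

For arbitrary systems, let $F(n,k,l)$ be the largest $F$ such that every sum of
$k$ subsets of $[0,l]$, each with at least $n$ elements, contains an arithmetic
progression of length $F$. Writing $p(d)$ for the least prime factor of $d$,
define
$$ \psi(x):=\max\{d-d/p(d)-1\colon 2\le d\le x\} $$
for $x\ge2$, and $\psi(x):=0$ for $x<2$.

\begin{theorem}\label{t:exact}
If $k\ge1$, $n\ge3$, and $l\ge n-1$ satisfy \eqref{e:thr}, then
$$ F(n,k,l)=k(n-1)-\Big\lfloor\frac n2\Big\rfloor\,
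                                        \psi\Big(\frac l{n-1}\Big). $$
\end{theorem}

Thus the length $k(n-1)$ cannot be guaranteed for all systems once
$l\ge3(n-1)$. On the other hand, the first assertion of Theorem~\ref{t:lev}
holds with no arithmetic hypothesis, if the block is replaced by a progression.

\begin{corollary}
Let $A_1,\dots,A_k\seq[0,l]$ be any sets with at least $n\ge3$ elements each.
If \eqref{e:thr} holds, then $A_1+\dots+A_k$ contains an arithmetic progression
of length at least $\max\{(k+1)(n-1)-l,\ \frac34k(n-1)\}$.
\end{corollary}

\begin{proof}
Let $x=l/(n-1)$. We may assume that $\psi(x)>0$, so that $\psi(x)\le x-2$. The
term subtracted in Theorem~\ref{t:exact} is then at most $(n-1)(x-1)=l-n+1$. By
\eqref{e:thr}, it is also at most
$nx/2-n\le(k+1)(n-1)/4+1-n\le k(n-1)/4$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Write $\ell(A):=\max A-\min A$, and let $|A|_q$ be the number of residue
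classes modulo $q$ that meet $A$. We use freely the inequalities
$|A+B|\ge|A|+|B|-1$ and $\ell(A)\ge d(A)(|A|-1)$.

The \emph{period} of a non-empty set $Z$ modulo $q$ is the positive generator
$e$ of the group of translations preserving $Z+q\Z$. Thus $e\mid q$ and
$Z+q\Z=Z+e\Z$, and $e=1$ exactly when $|Z|_q=q$. We call $Z$ \emph{aperiodic}
modulo $q$ if $e=q$; in any case $Z$ is aperiodic modulo $e$. If
$Z=B_1+\dots+B_r$ is aperiodic modulo $e$, then so is the sum of any of the
$B_i$, and Kneser's theorem \cite{k} states that
\begin{equation}\label{e:kn}
  |Z|_e\ge1+\sum_{i=1}^r(|B_i|_e-1).
\end{equation}
Moreover, since incongruent translates of $Z$ differ modulo $e$,
\begin{equation}\label{e:strict}
  |Z+B|_e>|Z|_e\quad\text{whenever }|B|_e\ge2.
\end{equation}

As in \cite{lc}, we split the system in two, show that both sums are dense, and
apply the box principle. Three new steps are needed. We prove the density
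estimate for every complete system, by adding the sets in a suitable order. If
one of the halves is not complete, we use induction on $k$ instead. Finally, we
obtain the full length by studying the two non-elements at the ends of the
central block. (For two summands, blocks of this length are found by an
analysis of non-elements in \cite{bg}.)

\begin{lemma}[{\cite[Lemma 1]{lc}}]\label{l:box}
Let $S_1\seq[0,L_1]$ and $S_2\seq[0,L_2]$, where $L_1,L_2\ge1$. If
$\max\{L_1,L_2\}\le\sigma\le|S_1|+|S_2|-2$, then
$[L_1+L_2-\sigma,\sigma]\seq S_1+S_2$.
\end{lemma}

The next lemma is a case of a result announced without proof in
\cite[Section~3]{lc}, which extends \cite[Theorem 1]{lb}. We prove it by the
method of Lev and Smeliansky \cite{ls}. An empty sum of sets is $\{0\}$.

\begin{lemma}\label{l:growth}
Let $B_1,\dots,B_r$ be finite and non-empty, with $u:=\ell(B_r)>0$. Put
$d:=d(B_r)$ and $X:=B_1+\dots+B_{r-1}$. Then
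$$ |X+B_r|-|X|\ge\min\Big\{|X|_d\,\frac ud,\ 1+\sum_{i=1}^r(|B_i|_u-1)\Big\}. $$
\end{lemma}

\begin{proof}
Assume $\min B_r=0$ and let $Z=X+B_r$. As $X\cup(X+u)\seq Z$, each class modulo
$u$ meeting $Z$ meets $Z\setminus X$. Let $e$ be the period of $Z$ modulo $u$,
and let $b=u/e$. If $e\mid d$, then
$|Z\setminus X|\ge b|Z|_e\ge u|Z|_d/d\ge u|X|_d/d$.

Otherwise, by \eqref{e:strict}, some class $C$ modulo $e$ meets $Z$ but not
$X$. Then $Z\cap C$ contains a sum $B_1'+\dots+B_r'$, where $B_i'$ is a
non-empty intersection of $B_i$ with a class modulo $e$. We have
$|B_i'|\ge|B_i|_u-b(|B_i|_e-1)$. Counting outside and inside $C$ and using
\eqref{e:kn}, we get
\[ |Z\setminus X|\ge b(|Z|_e-1)+1+\sum(|B_i'|-1)\ge1+\sum(|B_i|_u-1).\qedhere \]
\end{proof}

We also need a growth estimate in which lengths play no role.

\begin{lemma}\label{l:new}
Let $X$ and $B$ be finite non-empty sets with $|X+B|_e>|X|_e$, and let
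$f\mid d(B)$. If every class modulo $e$ meeting $X$ contains at least $y$
elements of $X$, then
$$ |X+B|-|X|\ge y+|X|_f\,(|B|-2). $$
\end{lemma}

\begin{proof}
Assume $\min B=0$, and let $C$ be a class modulo $e$ meeting $X+B$ but not $X$.
Choose $x\in X$ so that $B':=B\cap(C-x)$ is as large as possible, and put
$T=X\cap(x+e\Z)$. Then $|T|\ge y$ and $T+B'\seq C$.

For a class $r$ modulo $f$ meeting $X$, let $X_r=X\cap r$ and $T_r=T\cap r$.
The set $(X_r+B)\setminus X_r$ lies in $r$. It contains
$\max X_r+(B\setminus\{0\})$, and hence has at least $|B|-1$ elements, of which
at least $|B|-1-|B'|$ are outside $C$ by the choice of $x$. If
$T_r\ne\varnothing$, it also has at least $|T_r|+|B'|-1$ elements in $C$. In
either case its size is at least $|T_r|+|B|-2$. Now sum over $r$.
\end{proof}

From now on we translate the sets $A_i$ so that $\min A_i=0$, and write
$$ a:=n-2,\qquad l_i:=\ell(A_i),\qquad d_i:=d(A_i),\qquad
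   S_I:=\sum_{i\in I}A_i. $$
The following estimate extends \cite[Proposition 1]{lc} to complete systems.

\begin{proposition}\label{p:dense}
If $A_1,\dots,A_m$ is a complete system of sets with at least $n\ge3$ elements
each, then
$$ 2(|A_1+\dots+A_m|-1)\ge m(a+1)+\sum_{i=1}^m\min\{l_i,ma+1\}. $$
\end{proposition}

\begin{proof}
Assume $l_1\le\dots\le l_m$. Starting with $I=\varnothing$, we enlarge
$I\seq[1,m]$ one index at a time. Write $X=S_I$, and let $c(q)$ be the number
of $i\in I$ with $q\nmid d_i$. We maintain the inequality
\begin{equation}\label{e:inv}
  2(|X|-1)\ge|I|(a+1)+\sum_{i\in I}\min\{l_i,|I|a+1\}
\end{equation}
and, for each $j\notin I$, a positive integer $q_j$ (initially $1$) such that
\begin{itemize}
\item[(a)] $q_j\mid d_i$ for all $i\notin I$ with $i\le j$;
\item[(b)] $q_j\nmid d_i$ for all $i\in I$ with $i>j$;
\item[(c)] $|X|_{q_j}>c(q_j)$.
\end{itemize}
Suppose $I\ne[1,m]$ and put $s=|I|+1$. For $j\notin I$ let $g_j=|X+A_j|-|X|$,
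and let $e_j$ be the period of $X$ modulo $d_j$. Call $j$ \emph{good} if
$g_j\ge\min\{l_j,sa+1\}$, and \emph{bad} otherwise.

\smallskip\noindent\emph{Step 1: if $e_j=1$, then $j$ is good.}
Let $q=q_j$ and $v=s-c(q)$. Write $X=X'+Y$, where $Y$ is the sum of the $v-1$
sets $A_i$ with $i\in I$ and $q\mid d_i$. By (b) these sets have length at most
$l_j$, so they, like $A_j$, meet at least $a+1$ classes modulo $l_j$. For each
class $r$ modulo $q$, the set $X\cap r=(X'\cap r)+Y$ meets $d_j/q$ classes
modulo $d_j$. By Lemma~\ref{l:growth}, adding $A_j$ increases its size by at
least $\min\{l_j/q,va+1\}$. Hence $g_j\ge\min\{l_j,qva+1\}$, and
$qv\ge(c(q)+1)v\ge s$ by (c).

\smallskip\noindent\emph{Step 2: if $j$ and $j'$ are bad, then
$e_j\mid d_{j'}$ or $e_{j'}\mid d_j$.}
Suppose not, and let $e=e_j$ and $f=e_{j'}$. Every class modulo $e$ meeting $X$
contains more than $(s-1-c(e))a$ elements of $X$, because $s-1-c(e)$ summands
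of $X$ lie in $e\Z$. Also, $|X|_f\ge c(f)+1$ by \eqref{e:kn}. By
\eqref{e:strict} and Lemma~\ref{l:new}, and then by symmetry,
$$ g_{j'}\ge(s-c(e)+c(f))a+1,\qquad g_j\ge(s-c(f)+c(e))a+1. $$
One of these is at least $sa+1$, a contradiction.

\smallskip\noindent\emph{Step 3: the choice of a good index $j$.}
If the least index outside $I$ is good, we choose it. Otherwise, let $\nu$ be
the largest bad index such that $e_\nu\mid d_i$ for all $i\notin I$ with
$i\le\nu$, and put $e=e_\nu$. By Step 1 we have $|X|_e<e$. By completeness there
is a least $j\notin I$ with $e\nmid d_j$, and $j>\nu$. If $j$ were bad, Step 2
would give $e_j\mid d_\nu$. Then $X+e_j\Z$ would be invariant under translation
by $e$, so that $e_j\mid e$. Thus $e_j\mid d_i$ for all $i\notin I$ with
$i\le j$, contrary to the maximality of $\nu$. So $j$ is good, and we choose it.

\smallskip\noindent\emph{Step 4: updating the $q_i$ when $j$ is added to $I$.}
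For $i\notin I$ with $i>j$ we keep $q_i$; as $q_i\mid d_j$, conditions (a)--(c)
persist. Indices $i\notin I$ with $i<j$ occur only in the second alternative of
Step 3. For them we replace $q=q_i$ by $Q=\operatorname{lcm}(q,e)$, which
clearly satisfies (a) and (b). Let $Y$ be the sum of those summands of $X$ that
lie in $q\Z$. It is aperiodic modulo $e$, and each non-empty intersection of
$X$ with a class modulo $q$ contains a translate of it. So, before $j$ is added,
$$ |X|_Q\ge|X|_q\,|Y|_e\ge(1+c(q))(1+c(Q)-c(q))>c(Q). $$
Adding $A_j$ increases $c(Q)$ by $1$. By \eqref{e:strict} it creates a new
class modulo $e$, hence a new class modulo $Q$. This gives (c).

\smallskip\noindent\emph{Step 5: inequality \eqref{e:inv} persists.}
Its right-hand side increases by $\min\{l_j,sa+1\}+D$, where
$D=a+1+\sum_{i\in I}\delta_i$ and
$$ \delta_i=\min\{l_i,sa+1\}-\min\{l_i,(s-1)a+1\}\in[0,a]. $$
Since $j$ is good and $D\le sa+1$, it suffices to show that $D\le l_j$. If
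$\delta_i>0$ for some $i<j$, then $\delta_i\le l_j-(s-1)a-1$, and bounding the
other $s-2$ terms by $a$ gives $D\le l_j$. Otherwise, by (a)--(c), at most
$q_j-1\le d_j-1$ of the $\delta_i$ are non-zero, and $D\le d_ja+1\le l_j$.
\end{proof}

In the next three lemmas, $A_1,\dots,A_k\seq[0,l]$ have at least $n$ elements
each, $k\ge2$ satisfies \eqref{e:thr}, and $m:=\lfloor k/2\rfloor$. Thus
\begin{equation}\label{e:l}
  l\le\tfrac12(k+1)a+1\le(m+1)a+1\qquad\text{and}\qquad
  d_i\le\lfloor l/(a+1)\rfloor\le m.
\end{equation}
We first treat subsystems that are not complete. For $J\seq I\seq[1,k]$, say
that $I$ is a \emph{$d$-extension} of $J$ if the sets $A_i$ with
$i\in I\setminus J$ can be added to $S_J$ one by one so that the number of
classes modulo $d$ increases at each step.

\begin{lemma}\label{l:inc}
Let $G\seq[1,k]$ with $|G|\ge m$ index a system that is not complete, and assume
that Theorem~\ref{t:main} holds for at most $|G|$ summands. Then there is
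$d\in[2,m]$ such that $J:=\{i\in G\colon d\mid d_i\}$ is non-empty and
\begin{itemize}
\item[(i)] $G$ is a $d$-extension of $J$ and $|S_G|_d<d$, whence
  $|G\setminus J|\le d-2$;
\item[(ii)] $S_J$ contains a progression with difference $d$ and length
  $|J|(a+1)$;
\item[(iii)] for every $d$-extension $I$ of $J$, the sets $S_I$ and $S_I+d\Z$
  coincide on an interval of length at least
  $$ da|I|+d|J|+2d-2-(|S_I|_d-1)l. $$
\end{itemize}
\end{lemma}

\begin{proof}
For some $j\in G$ the period of $S_G$ modulo $d_j$ exceeds $1$, and by
\eqref{e:strict} it satisfies (i). Let $d$ be the largest integer satisfying
(i) with $J\ne\varnothing$. Then $2\le d\le m$.

We claim that the sets $\frac1d\ast A_i$ with $i\in J$ form a complete system.
If not, then $S_J$ is aperiodic modulo some proper multiple $d'$ of $d$ which
divides $d_j$ for some $j\in J$. Let $J'=\{i\in G\colon d'\mid d_i\}$. By
\eqref{e:strict}, $J$ is a $d'$-extension of $J'$. So is $G$, since a new class
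modulo $d$ yields a new class modulo $d'$. As $|S_G|_{d'}<d'$, this contradicts
the choice of $d$. Furthermore,
$$ d(|J|+1)\ge d(m+3-d)=2(m+1)+(d-2)(m+1-d)\ge2(m+1), $$
so $(|J|+1)a\ge2(l-1)/d\ge2(\lfloor l/d\rfloor-1)$. Theorem~\ref{t:main}
therefore applies to this system and gives (ii).

By (ii), assertion (iii) holds for $I=J$. Suppose that $S_I$ and $R=S_I+d\Z$
coincide on $[v,w]$, and that adding $A=A_i$ creates $\nu\ge1$ new classes. It
suffices to show that $S_I+A$ and $R+A$ coincide on an interval shorter by at
most $\nu l-da$. They coincide on $[v+l,w]$, which settles the case $\nu\ge2$
because $l\ge d(a+1)$.

Let $\nu=1$. Then $R$ is aperiodic modulo $d$, since if $e$ is its period, then
$d/e$ divides both $|R|_d$ and $|R+A|_d$. Choose neighbouring elements
$\alpha<\alpha'$ of $A$, incongruent modulo $d$, with $\gamma=\alpha'-\alpha$
least possible. By \eqref{e:strict} we have $R+\{\alpha,\alpha'\}=R+A$, so the
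interval $[v+\alpha',w+\alpha]$ will do if $\gamma\le l-da$. This is clear for
$\gamma\le d$. For $\gamma>d$, it holds because $A$ has at least $a$ other
differences between neighbours, each of them at least $d$.
\end{proof}

The remaining two lemmas describe the residues of a complete half of the system.

\begin{lemma}\label{l:res}
If $Z$ is the sum of a complete subsystem of $m$ sets and $1\le t\le k(a+1)+1$,
then $|Z|_t\ge1+m(t-1)/k$.
\end{lemma}

\begin{proof}
Let $e$ be the period of $Z$ modulo $t$; we may assume $e>1$. By completeness,
every summand $A$ of $Z$ has $h:=|A|_e\ge2$. We claim that $k(h-1)\ge e-1$.
This is clear if $h\ge n$. Otherwise write $n-1=vh+w$ with $v\ge1$ and
$0\le w<h$. Among any $h+1$ elements of $A$ two are congruent modulo $e$, so
$l\ge ve+w$. If $e\ge k(h-1)+2$, then
$$ 2(l-1)-(k+1)(n-2)\ge2v+(k-1)\big(v(h-2)-(w-1)\big)>0, $$
contrary to \eqref{e:thr}. With $r=t/e$, the claim and \eqref{e:kn} give
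$|Z|_t=r|Z|_e\ge r+m(t-r)/k\ge1+m(t-1)/k$.
\end{proof}

\begin{lemma}\label{l:arc}
Suppose that $k=2m$, and let $Z$ and $t$ be as in Lemma~\ref{l:res}. Let $T$ be
an interval of $\lambda\le t$ integers, and put $E=T\setminus(Z+t\Z)$. If
$$ 2|E|-\lambda\ge2|Z|-\ell(Z)-1, $$
then $t>l$ and $m=1$.
\end{lemma}

\begin{proof}
Write $Z=Z'+A$, where $A$ is a longest summand. Put $u=\ell(A)$,
$\eps=\max\{u-ma-1,0\}$, and $\eta=\lambda-|E|$. By \eqref{e:l} we have
$\eps\le a/2$, and Proposition~\ref{p:dense} gives
\begin{equation}\label{e:om}
  |E|-\eta\ge\omega:=m(a+1-\eps)+1\ge ma/2+m+1.
\end{equation}

Let $e$ be the period of $Z$ modulo $t$. By Lemma~\ref{l:res},
$|Z|_e\ge(e+1)/2$. Cut $T$ into intervals of $e$ integers and a shorter
remainder. Each of the former contributes negatively to $|E|-\eta$, so
$\omega\le e-|Z|_e\le(e-1)/2$. Hence $e\ge ma+2m+3>t/2$, and so $e=t$.

If $t\le l$, then $s:=l+1-t\in[1,a/2]$, and every summand meets at least $n-s$
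classes modulo $t$. By \eqref{e:kn},
$$ |E|\le t-1-m(a+1-s)=l-m(a+1)+(m-1)s\le ma/2+1-m, $$
contradicting \eqref{e:om}. Thus $t>l$, and every summand meets at least $n$
classes modulo $t$. Now \eqref{e:kn} gives $|E|\le m(a+1)$, whence
\begin{equation}\label{e:eta}
  0\le\eta<m\eps\le ma/2.
\end{equation}
In particular $\eps>0$, so that $u=ma+1+\eps$ and
\begin{equation}\label{e:tu}
  t-\omega-u\le(m-1)(\eps+1).
\end{equation}

Put $M=t-|E-A|_t$ and $N=(m-1)(a+1)$. The sets $E-A$ and $Z'$ are disjoint
modulo $t$, so $M\ge|Z'|_t>N$ by \eqref{e:kn}. Assuming $m\ge2$, we show that
$M\le N$.

Let $g=|E-A|-|E|$. As $E-A$ lies in an interval of $\lambda+u$ integers,
$$ M\le\max\{t-|E|,\ u+\eta\}-g. $$
Let $d=d(A)$ and $h=|E|_d$. Since $|E|_u\ge\min\{|E|,u-\eta\}$,
Lemma~\ref{l:growth} gives $g\ge\min\{|E|+a,\ u-\eta+a,\ hu/d\}$. By
\eqref{e:om}--\eqref{e:tu},
\begin{align*}
 g\ge|E|+a   &\ \Longrightarrow\ M\le\max\{t-2\omega,\ u-\omega\}-a\le N,\\
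 g\ge u-\eta+a&\ \Longrightarrow\ M\le\max\{t-\omega-u,\ 2\eta\}-a\le N,\\
 g\ge u      &\ \Longrightarrow\ M\le\max\{t-\omega-u,\ \eta\}\le N.
\end{align*}

It remains to consider $g\ge(1-\delta)u$, where $\delta:=1-h/d>0$. Of any $\nu$
consecutive integers, at least $\delta(\nu-h)$ lie outside $E+d\Z$. In
particular, $\eta\ge\delta(\lambda-h)$. Since $h<d\le m$, we have
$\lambda-h>\omega+2\eta-m>3\eta$. Hence $1/m\le\delta<1/3$, and $m\ge4$. If
$\lambda+u\le t$, then, using $u-\lambda+h\le u-\omega+m=(m+1)\eps$, we get
\begin{align*}
 M\le t-\omega-\eta-(1-\delta)u&\le(m-1)(\eps+1)+\delta(u-\lambda+h)\\
   &\le(m-1)(2\eps+1)\le N.
\end{align*}
If $\lambda+u>t$, then $E-A\seq E+d\Z$ omits at most $\eta+\delta u$ integers
of the interval containing it, and at least $\delta(\lambda+u-t-h)$ of them
come after the first $t$ integers of that interval. Therefore
$M\le\eta+\delta(t-\lambda+h)<t/3\le N$.
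\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $S=A_1+\dots+A_k$. Completeness is necessary because
$d_i\le l\le k(n-1)$. We prove sufficiency by induction on $k$. If $k=1$, then
\eqref{e:thr} forces $A_1=[0,n-1]$. Let $k\ge2$.

Suppose first that some $G\seq[1,k]$ with $|G|\ge m$ indexes a system that is
not complete. Then $|G|<k$; take $d$ and $J$ from Lemma~\ref{l:inc}. Continue
to add sets to $S_G$ as long as one of them increases the number of classes
modulo $d$. This ends with a $d$-extension $I$ of $J$ such that
$|S_I|_d=|S|_d=d$. We have $|I|\ge m+1$, so $l\le a|I|+1$, and also
$|I\setminus J|\le d-1$. By (iii), $S_I$ contains a block of length at least
$$ a|I|+d|J|+d-1\ge(a+1)|I|>l. $$
Each remaining summand $A_i$ extends this block by $l_i\ge a+1$, as required.

We may therefore assume that every subsystem of at least $m$ sets is complete.
Order the sets so that $l_1\le\dots\le l_k$, and put
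$$ X=A_1+A_3+\dots+A_{2m-1},\qquad Y=A_2+A_4+\dots+A_{2m}. $$
Write $L_X$, $L_Y$, $L$ for $\ell(X)$, $\ell(Y)$, $\ell(S)$; then
$L_X\le L_Y\le L_X+l_k$. Let
$$ \eps=\max\{l_k-ma-1,0\}\le a,\quad b=m(a+1-\eps)>0,\quad
   \sigma_0=|X|+|Y|-2. $$
The numbers $\min\{l_i,ma+1\}\ge l_i-\eps$ are non-decreasing and lie in
$[a+1,ma+1]$. Hence their sums over the summands of $X$ and of $Y$ differ by at
most $(m-1)a$, and Proposition~\ref{p:dense} gives
\begin{equation}\label{e:sig}
  \sigma_0\ge b+\tfrac12(L_X+L_Y)\qquad\text{and}\qquad
  \sigma_0\ge b+L_Y-\tfrac12(m-1)a.
\end{equation}
In each case below we find a non-empty block $[L-\sigma,\sigma]\seq S$. We let
$x<L-\sigma$ and $y>\sigma$ be the nearest integers outside $S$, and put
$t=y-x$. The block $[x+1,y-1]$ has length $t-2$, so it suffices to derive a
contradiction from
\begin{equation}\label{e:t}
  t\le k(a+1)+1.
\end{equation}

\smallskip\noindent\emph{Case 1: $k=2m+1$.}
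Both $X$ and $Y$ meet all classes modulo $d_k$, since the systems obtained by
adjoining $A_k$ are complete. By Lemma~\ref{l:growth} and \eqref{e:l},
$$ |X+A_k|\ge|X|+l_k\qquad\text{and}\qquad|Y+A_k|\ge|Y|+l_k. $$
Put $\sigma=\sigma_0+l_k$. Lemma~\ref{l:box}, applied to $X+A_k$ and $Y$, gives
$[L-\sigma,\sigma]\seq S$. We have $l_k\ge a+1+m\eps$: this is clear for
$\eps=0$, and otherwise it reads $(m-1)(a-\eps)\ge0$. Thus \eqref{e:sig} yields
\begin{equation}\label{e:W}
  \min\{\sigma-L_X,\ 2\sigma-L\}\ge b+l_k\ge W:=(m+1)(a+1).
\end{equation}
In particular $t>W$. Let $g=|X|_t$; by Lemma~\ref{l:res},
$g>m(t-1)/k>ma/2$.

The set $\{x,y\}-X\seq[x-L_X,y]$ has at least $|X|+g$ elements and is disjoint
from $Y+A_k\seq[0,L_Y+l_k]$. Hence
$$ \sigma+g+1\le\max\{y,L_Y+l_k\}+\max\{L_X-x,0\}. $$
The right-hand side is one of $L_Y+l_k$, $t+L_X$, $y$, and $L-x$. The first
value is impossible, as \eqref{e:sig} would give $g<(m-1)a/2$. The last two are
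less than $t+L-\sigma$. So \eqref{e:W} shows that
$$ t-1\ge W+g>W+m(t-1)/k. $$
This means that $t-1>k(a+1)$, contradicting \eqref{e:t}.

\smallskip\noindent\emph{Case 2: $k=2m$.}
Now $\eps\le a/2$, so $\sigma:=\sigma_0>L_Y$ by \eqref{e:sig}.
Lemma~\ref{l:box} gives $[L-\sigma,\sigma]\seq S$, and $x<L_X\le L_Y<y$. For a
class $c$ modulo $t$ put
\begin{gather*}
  N_X(c)=|[0,L_X]\cap c|,\qquad N_Y(c)=|[0,L_Y]\cap(x-c)|,\\
  \xi(c)=|X\cap c|+|Y\cap(x-c)|.
\end{gather*}
The interval $[x-L_Y,y]$ contains $[0,L_X]$ and has $N_Y(c)+1$ elements in $c$,
so $N_X(c)\le N_Y(c)+1$. It also contains $\{x,y\}-Y$, which is disjoint from
$X$. If $Y$ meets $x-c$, then $\{x,y\}-Y$ has at least $|Y\cap(x-c)|+1$
elements in $c$, and therefore $\xi(c)\le N_Y(c)$. Symmetrically,
$N_Y(c)\le N_X(c)+1$, and $\xi(c)\le N_X(c)$ if $X$ meets $c$. In all cases
$\xi(c)\le\max\{N_X(c),N_Y(c)\}$.

Let $U$ be the set of classes with $N_Y>N_X$, and $V$ the set of those with
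$N_X>N_Y$. By the above, $2\xi(c)-N_X(c)-N_Y(c)$ is at most $0$ outside
$U\cup V$ and at most $1$ on $U\cup V$. It is at most $-1$ if $c\in U$ and $X$
meets $c$, or if $c\in V$ and $Y$ meets $x-c$. Let $U_0$ consist of the
$c\in U$ missed by $X$, and $V_0$ of the $c\in V$ with $x-c$ missed by $Y$.
Summing over $c$, we obtain
\begin{multline}\label{e:uv}
  (2|X|-L_X-1)+(2|Y|-L_Y-1)\\ \le(2|U_0|-|U|)+(2|V_0|-|V|).
\end{multline}

The left-hand side equals $2\sigma+2-L$, which exceeds
$L_Y-L_X=|U|-|V|\ge0$. Hence $U$ and $V$ are both non-empty. Each of $N_X$ and
$N_Y$ is a constant plus the indicator of an arc (a set of consecutive
classes) in $\Z/t\Z$. As $N_X-N_Y$ takes both signs, the constants are equal
and neither arc contains the other. Thus $U$ and $V$, the two differences of
these arcs, are arcs themselves.

By \eqref{e:uv}, the hypothesis of Lemma~\ref{l:arc} holds either for $Z=X$ and
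an interval representing $U$, or for $Z=Y$ and an interval representing $x-V$.
So $m=1$ and $t>l$. But then $N_X,N_Y\le1$, whence $\xi\le1$ and
$t\ge|X|+|Y|\ge2n$, contradicting \eqref{e:t}.
\end{proof}

\section{Proof of Theorem \ref{t:exact}}

If $k=1$, then $l=n-1$ and the result is trivial. Let $k\ge2$, and keep the
notation of Section~\ref{s:main}.

We begin with the lower bound. By Theorem~\ref{t:main}, we may assume that the
system is not complete. Apply Lemma~\ref{l:inc} with $G=[1,k]$, and note that
$|J|\ge k-m+2>k/2$.

Suppose that $S+d\Z$ contains a class modulo a proper divisor $e$ of $d$. By
(iii), $S$ contains all elements of this class in an interval of length
$w\ge dak+d|J|+2d-2-(d-2)l$. Using $2l\le(k+1)a+2$ and $l\ge d(a+1)$, we find
$$ 2w/d\ge2ak+2|J|+2-2l+4l/d\ge ak+2|J|+3a+4>k(a+1)+1. $$
As $e\le d/2$, the set $S$ contains a progression with difference $e$ and
length $k(n-1)$.

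Otherwise $S$ is aperiodic modulo $d$, and it misses a class modulo $d$ inside
each class modulo $d/p(d)$. With $h_i=|A_i|_d$, inequality \eqref{e:kn} gives
$$ \sum_{i=1}^k(h_i-1)\le d-d/p(d)-1\le\psi\big(l/(n-1)\big). $$
Each $A_i$ with $i\notin J$ has a subset $A_i'$ in a single class modulo $d$
with
$$ |A_i'|\ge\lceil n/h_i\rceil\ge n-(h_i-1)\lfloor n/2\rfloor. $$
(The second inequality is an equality for $h_i=2$, and its right-hand side is
at most $1$ for $h_i\ge3$.) The ends of the progression in (ii) are at distance
$d|J|(a+1)>l$, so adding $A_i'$ increases its length by
$\ell(A_i')/d\ge|A_i'|-1$. Adding all these subsets gives the required bound.

For the upper bound, the sets $[0,n-1]$ settle the case $l<2(n-1)$. Otherwise
let $2\le d\le l/(n-1)$ and $r=d-d/p(d)-1$, so that $r<d\le m$. Take $r$ copies
of $\{0,1\}+d\ast[0,\lceil n/2\rceil-1]$ and $k-r$ copies of $d\ast[0,n-1]$.
These sets lie in $[0,l]$ and have at least $n$ elements each. Their sum is
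$$ [0,r]+d\ast[0,M],\qquad M=k(n-1)-r\lfloor n/2\rfloor\ge k. $$
A progression in this set with difference divisible by $d$ has length at most
$M$. Any other progression with at least $d$ terms would cover a coset of a
non-zero subgroup of $\Z/d\Z$. The least non-negative representatives of such
a coset span at least $d-d/p(d)>r$, so this is impossible. As $d\le M$, we get
$F(n,k,l)\le M$, and it remains to maximize $r$. \qed

\section{Concluding remarks and open problems}

Condition \eqref{e:thr} cannot in general be relaxed in Theorem~\ref{t:exact}
either. If $n$ is even, $P=l-n/2+1$ is prime, and \eqref{e:thr} fails, then the
set \eqref{e:ex} misses a class modulo $P$. A progression in it has its terms
either all congruent or pairwise incongruent modulo $P$, and so has length at
most $k(n-2)/2$.

For odd $n$ the lengths in Theorems~\ref{t:main} and~\ref{t:exact} are still
exact, but we do not know the least admissible $k$. The example \eqref{e:ex},
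taken with $n+1$ elements, shows only that $k\ge2(l-1)/(n-1)-1$ is necessary in
Theorem~\ref{t:main}. It would be interesting to close this gap, and also to
extend both theorems to summands of unequal sizes, with $\sum(|A_i|-1)$ in
place of $k(n-1)$.

\end{document}
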